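\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}

\newcommand{\posi}{\mathbb N}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\elem}{\varepsilon}
\newcommand{\con}{/}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\title[Triangles and clique minors of matroids]{Triangles and the density of matroids with no complete-graphic minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that, for $\ell \ge 2$, a simple rank-$n$ matroid with no $(\ell+2)$-point line minor and no $M(K_t)$-minor has at most $\ell^{7t} n$ elements. This strengthens a theorem of Nelson, Norin and Rivera Omana, and is best-possible apart from the constant in the exponent.
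\end{abstract}
\maketitle

\section{Introduction}

Let $M(G)$ denote the cycle matroid of a graph $G$, and let $U_{2,k}$ denote the $k$-point line. This paper gives an elementary proof of the theorem below.

\begin{theorem}\label{main}
Let $\ell,t \in \posi$ with $\ell \ge 2$. Every simple rank-$n$ matroid $M$ with neither a $U_{2,\ell+2}$-minor nor an $M(K_t)$-minor satisfies
\[ |M| \le (6\ell^4)^{t-1} \cdot n \le \ell^{7(t-1)} \cdot n. \]
\end{theorem}

That $|M|/n$ is bounded by some function of $\ell$ and $t$ is a theorem of Geelen and Whittle [\ref{gw}], which extends a result of Mader [\ref{mader67}] on graphs. Geelen [\ref{g11}] obtained the bound $\ell^{\ell^{3t}}$. The first singly exponential bounds, and the best that we know of in the literature, are due to Nelson, Norin and Rivera Omana ([\ref{nnr}], Theorems 1.1 and 1.2). They showed that
\[ |M| \le 2^{t^4/2} \cdot n \ \text{ if $M$ is binary,} \qquad |M| \le \ell^{(\ell-1)^2 t^4 \log t} \cdot n \ \text{ if $t$ is large,} \]
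where the logarithm is natural. Theorem~\ref{main} implies both bounds for every $t$, because binary matroids have no $U_{2,4}$-minor and $7(t-1) \le \min(t^4/2,\, t^4 \log t)$ for all $t \in \posi$. (If $\ell = 1$, then $M$ is free and $|M| = n$.) For fixed $t$, our bound is polynomial in $\ell$; compare the bound $(6\ell^{\ell-1} + 8\ell)n$ of Kung [\ref{kungll}] for $t = 4$.

An exponent linear in $t$ is unavoidable, as the `crowns' constructed in [\ref{nnr}] show. Combining these examples with Theorem~\ref{main} gives a sharper form of Theorem 1.3 of that paper.

\begin{theorem}\label{twosided}
Let $\ell,t,n \in \posi$ with $\ell \ge 2$ and $n \ge t \ge 4$, and let $q$ be the largest prime power not exceeding $\ell$. If $h(n)$ is the largest size of a simple matroid of rank at most $n$ with neither a $U_{2,\ell+2}$-minor nor an $M(K_t)$-minor, then
\[ q^{t-3}(n-t+3) + \tfrac{q^{t-3}-1}{q-1} \le h(n) \le (6\ell^4)^{t-1} n. \]
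\end{theorem}

Since $q^2 > \ell$, it follows that $h(n)/n = \ell^{\Theta(t)}$ for large $n$, with absolute implied constants. It is conjectured in [\ref{nnr}] that the lower bound is exact for large $t$ and $n$. We do not settle this, nor do we consider the separate results of [\ref{nnr}] on frame matroids.

\subsection*{The proof}

Our model is an argument of Mader [\ref{mader68}] for graphs: in a minor with the largest ratio of edges to vertices, a vertex of minimum degree has a small, dense neighbourhood. We run this argument with triangles in place of edges and points in place of vertices.

Call two points adjacent if they lie in a common triangle, and let $\rho$ be the largest ratio of triangles to points in a minor of $M$. Every nonempty simple minor has a point with at most $6\rho$ neighbours. Contracting such points one at a time gives $|M| \le (6\rho+1)n$, so the task is to bound $\rho$. Take such a point $x$ in a minor that attains the ratio $\rho$. Contracting $x$ destroys at least $\rho$ triangles for each point that it destroys, and every destroyed triangle contains two neighbours of $x$. It follows that a proportion of at least $1/(6\ell)$ of the pairs of neighbours of $x$ are adjacent. This is the main step, and is carried out in Section~\ref{findsection}.

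In Section~\ref{exploitsection}, we apply the counting argument of K\H{o}v\'ari, S\'os and Tur\'an [\ref{kst}] to this neighbourhood. If $\rho$ is large, it gives $s$ independent points with many common neighbours. The third points of the corresponding triangles then contain a copy of $M(K_{s,s})$, which has an $M(K_{s+1})$-minor.

The idea of comparing the numbers of configurations of consecutive ranks in an extremal minor comes from [\ref{gw},\ref{g11},\ref{nnr}]. In particular, our ratio is, up to a factor of six, the ratio of $2$-towers to $1$-towers in [\ref{nnr}]. Those proofs go on to build configurations of large rank, and must then locate a clique minor inside them. Looking at a point of small degree lets us stop at rank two. We therefore need no towers, no density theorem for frame matroids, and no extremal theorem for graph minors.

\section{Preliminaries}\label{prelim}

Throughout, $\posi$ is the set of positive integers, $[s] = \{1, \dotsc, s\}$, and $\ell \ge 2$ is an integer. The lemmas in this section are variants of known facts, and we prove them all.

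\subsection*{Matroids}

Our terminology follows Oxley [\ref{oxley}]. The matroids with no $U_{2,\ell+2}$-minor form the class $\cU(\ell)$. We let $|M|$ be the number of elements of $M$, and let $\elem(M)$ and $\tau(M)$ be the numbers of elements and of triangles (three-element circuits) in its simplification $\si(M)$. Sets $A$ and $H$ are \emph{skew} if $r(A \cup H) = r(A) + r(H)$. If so, and $A$ is independent, then $A$ remains independent in $M \con H$. The first lemma is due to Kung [\ref{kung93}].

\begin{lemma}\label{kung}
If $M \in \cU(\ell)$, then $\elem(M) < \ell^{r(M)}$.
\end{lemma}
\begin{proof}
This is clear in rank zero. If $e$ is a nonloop, then each line through $e$ has at most $\ell$ other points, so $\elem(M) \le 1 + \ell\, \elem(M \con e)$. By induction, this is at most $1 + \ell(\ell^{r(M)-1}-1) < \ell^{r(M)}$.
\end{proof}

The next lemma is a counting version of a tool of Geelen and Kabell ([\ref{gk}], Lemma 2.4), which was extended by Geelen and Nelson [\ref{gn10}].

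\begin{lemma}\label{skew}
Let $M \in \cU(\ell)$, let $A$ be an independent $s$-set of $M$, and let $(e_y : y \in Y)$ be a finite family of elements of $E(M) - \cl(A)$, not necessarily distinct. Then some flat $H$ that is skew to $A$ contains $e_y$ for at least $|Y|/\ell^{s+1}$ indices $y$.
\end{lemma}
\begin{proof}
By induction on $r(M)$, we find such a flat with $r(H) = r(M) - s$. If $r(M) = s$, then $Y$ is empty and we take $H = \cl(\varnothing)$. Otherwise, let $F$ be a hyperplane containing $A$, let $Y_0 = \{y \in Y : e_y \in F\}$, and let $H_0$ be the flat given by induction for $M|F$ and $Y_0$.

The matroid $M \con H_0$ has rank $s+1$, so has fewer than $\ell^{s+1}$ points. Hence there is some $f \in E(M) - F$ such that $H = \cl(H_0 \cup \{f\})$ contains $e_y$ for at least $|Y - Y_0|/\ell^{s+1}$ indices $y \in Y - Y_0$. Since $H_0 \subseteq H$, it also contains $e_y$ for at least $|Y_0|/\ell^{s+1}$ indices $y \in Y_0$. Finally, $r(H) = r(M)-s$, and $H \cup A$ spans $F \cup \{f\}$ and hence $M$, so $H$ is skew to $A$.
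\end{proof}

\subsection*{Graphs}

The \emph{long-line graph} $L(M)$ of a simple matroid $M$, studied by Kung [\ref{kungll}], has vertex set $E(M)$, with two elements adjacent when some triangle contains both. The words `adjacent' and `neighbour' refer to this graph. If $M \in \cU(\ell)$, then two elements lie together in at most $\ell-1$ triangles.

We recognize graphic matroids using a standard fact about frame matroids; see [\ref{zas94}].

\begin{lemma}\label{graphic}
Let $G$ be a connected simple graph whose vertex set is an independent set $B$ of a matroid $M$. For each edge $uv$ of $G$, let $\{u,v,e_{uv}\}$ be a triangle of $M$, and let $Z = \{e_{uv} : uv \in E(G)\}$. If $Z$ does not span $B$, then $M|Z \cong M(G)$.
\end{lemma}
\begin{proof}
The elements $e_{uv}$ have distinct fundamental circuits with respect to $B$, so are distinct; identify each edge $uv$ with $e_{uv}$. An edge together with either of its ends spans the other end. Thus $\cl(E(K) \cup \{v\}) = \cl(V(K))$ for every connected subgraph $K$ of $G$ and every $v \in V(K)$. Taking $K = G$ shows that $Z$ spans no vertex, and it follows that $r(E(K)) = |V(K)| - 1$ for every such $K$. So cycles of $G$ are dependent in $M$, while spanning trees, and hence all forests, are independent.
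\end{proof}

\section{Lower bounds}\label{crownsection}

This section is not used in the proof of Theorem~\ref{main}. It verifies the construction from [\ref{nnr}] that gives, with $k = t-3$, the lower bound in Theorem~\ref{twosided}. Recall that $\GF(q)$-representable matroids belong to $\cU(q)$.

\begin{lemma}\label{crown}
Let $k,n \in \posi$ with $k < n$, and let $q$ be a prime power. Some simple rank-$n$ $\GF(q)$-representable matroid has $q^k(n-k) + \frac{q^k-1}{q-1}$ elements and no $M(K_{k+3})$-minor.
\end{lemma}
\begin{proof}
Let $\{b_1, \dotsc, b_n\}$ be a basis of $\PG(n-1,q)$, and let $F = \cl(\{b_1, \dotsc, b_k\})$. The restriction $M$ to the union of the flats $\cl(F \cup \{b_i\})$ with $i > k$ has the stated size and rank, and $\si(M \con F)$ is free.

Suppose that $M \con C$ has a spanning $M(K_{k+3})$-restriction. Then $M \con (C \cup F)$ has rank at least $2$ and a free simplification, so its ground set is the union of two nonspanning sets. Adding $F - C$ to both, we cover $M \con C$ by two nonspanning sets. This is impossible, since whenever two sets cover the edges of a complete graph, one of them contains a spanning tree.
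\end{proof}

\section{Finding a Dense Neighbourhood}\label{findsection}

We begin by counting the points and triangles that are lost in a single contraction.

\begin{lemma}\label{contract}
Let $x$ be an element of a simple matroid $N$, and let $X$ be its set of neighbours. Then
\begin{enumerate}[(i)]
\item\label{cpoints} $\tfrac{1}{2}|X| + 1 \le |N| - \elem(N \con x) \le |X| + 1$, and
\item\label{ctri} at least $\tau(N) - \tau(N \con x)$ triangles of $N$ have two or more elements in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matroid $N \con x$ is loopless, and $X$ is the union of its parallel classes of size at least two. There are at most $\tfrac12|X|$ such classes, which gives (\ref{cpoints}).

For (\ref{ctri}), it suffices to show that the triangles of $N$ with at most one element in $X$ give rise to distinct triangles of $\si(N \con x)$. Let $T = \{a,b,c\}$ be a triangle with $a,b \notin X$. If $x \in \cl_N(T)$, then $T - \{x\} \subseteq X$, which is false. So $x \notin \cl_N(T)$, and $T$ is a triangle of $N \con x$. Neither $a$ nor $b$ is parallel to another element of $N \con x$. Hence any other triangle of $N$ with the same image in $\si(N \con x)$ has the form $\{a,b,c'\}$, where $c' \ne c$ and $c'$ is parallel to $c$ in $N \con x$. But then $x \in \cl_N(\{c,c'\}) = \cl_N(T)$, a contradiction.
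\end{proof}

For a nonempty simple matroid $M$, let $\rho(M)$ be the maximum of $\tau(N)/|N|$ over all nonempty simple minors $N$ of $M$. Thus $\tau(N) \le \rho(M) \elem(N)$ for every minor $N$ of $M$. By averaging, every nonempty simple minor of $M$ has an element that lies in at most $3\rho(M)$ triangles, and so has at most $6\rho(M)$ neighbours.

\begin{lemma}\label{dense}
Let $M \in \cU(\ell)$ be nonempty and simple, with $\rho = \rho(M) > 0$. Then $M$ has a simple minor $N$ with a nonempty set $X$ of at most $6\rho$ elements, such that the induced subgraph $L(N)[X]$ has average degree at least $\rho/(\ell-1)$.
\end{lemma}
\begin{proof}
Choose a nonempty simple minor $N$ with $\tau(N) = \rho|N|$, and an element $x$ of $N$ whose set $X$ of neighbours has size at most $6\rho$. Since $\tau(N \con x) \le \rho\, \elem(N \con x)$, Lemma~\ref{contract} shows that the number of triangles of $N$ with two or more elements in $X$ is at least
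\[ \tau(N) - \tau(N \con x) \ge \rho\bigl(|N| - \elem(N \con x)\bigr) > \tfrac{1}{2}\rho|X|. \]
In particular, $X$ is nonempty. Each of these triangles contains an edge of $L(N)[X]$, and each edge lies in at most $\ell-1$ triangles. So $L(N)[X]$ has at least $\frac{\rho|X|}{2(\ell-1)}$ edges.
\end{proof}

\section{Exploiting a Dense Neighbourhood}\label{exploitsection}

We first turn a complete bipartite subgraph of the long-line graph into a graphic restriction. The device of contracting so that edges fall into few parallel classes is adapted from Geelen, Gerards and Whittle [\ref{ggw}].

\begin{lemma}\label{biclique}
Let $s \in \posi$, let $N \in \cU(\ell)$ be simple, and let $A$ be an independent $s$-set of $N$. If at least $\ell^{3s}$ elements outside $\cl(A)$ are adjacent to every element of $A$, then $N$ has an $M(K_{s,s})$-restriction.
\end{lemma}
\begin{proof}
Let $A = \{a_1, \dotsc, a_s\}$, and let $Y$ be the set of these common neighbours. For $i \in [s]$ and $y \in Y$, choose a triangle $\{a_i, y, e_i(y)\}$. Since $y \notin \cl(A)$, we have $e_1(y) \notin \cl(A)$. By Lemma~\ref{skew}, there are a flat $H$ skew to $A$ and a set $Y_1 \subseteq Y$ with $|Y_1| \ge \ell^{2s-1}$, such that $e_1(y) \in H$ for all $y \in Y_1$. Let $W = \cl(H \cup \{a_1\})$. Then $Y_1 \subseteq W$, and $A - \{a_1\}$ is independent in $N \con W$.

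\begin{claim}\label{sort}
There is a set $Y_2 \subseteq Y_1$ with $|Y_2| \ge \ell^s$ such that $\{e_i(y) : i \in [s],\, y \in Y_2\}$ does not span $A$.
\end{claim}
\begin{subproof}
Let $2 \le i \le s$ and $y \in Y_1$. Since $y \in W$ and $a_i \notin W$, we have $e_i(y) \in \cl(W \cup \{a_i\}) - W$. In $N \con H$, the element $e_i(y)$ is therefore a nonloop that lies on the line spanned by $a_1$ and $a_i$, and is not parallel to $a_1$. This leaves at most $\ell$ possibilities for its parallel class.

By the pigeonhole principle, there is a set $Y_2 \subseteq Y_1$ of size at least $|Y_1|/\ell^{s-1} \ge \ell^s$ such that, for each $i \ge 2$, the elements $e_i(y)$ with $y \in Y_2$ lie in a single parallel class of $N \con H$. The elements $e_1(y)$ with $y \in Y_2$ lie in $H$. So $H \cup \{e_i(y) : i \in [s],\, y \in Y_2\}$ has rank at most $r(H) + s - 1 < r(H \cup A)$, and does not span $A$.
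\end{subproof}

By Lemma~\ref{kung} we have $r(Y_2) > s$, so there is an $s$-set $Y_3 \subseteq Y_2$ for which $Y_3 \cup \{a_1\}$ is independent. This set lies in $W$, and $A - \{a_1\}$ is independent in $N \con W$, so $A \cup Y_3$ is independent in $N$. By~\ref{sort}, Lemma~\ref{graphic} applies to the complete bipartite graph with parts $A$ and $Y_3$, and gives the result.
\end{proof}

We can now bound $\rho$, using the count from [\ref{kst}] restricted to independent sets. A count of this kind was recently used by Ge [\ref{ge}] to find complete-bipartite restrictions in exponentially dense $\GF(q)$-representable matroids.

\begin{lemma}\label{rhobound}
Let $s \in \posi$. If $M \in \cU(\ell)$ is nonempty and simple, and has no $M(K_{s,s})$-minor, then $6\rho(M) < (6\ell^4)^s$.
\end{lemma}
\begin{proof}
Let $\rho = \rho(M)$, and suppose that $6\rho \ge (6\ell^4)^s$; in particular $\rho \ge \ell^{s+2}$. Let $N$ and $X$ be given by Lemma~\ref{dense}, let $m = |X| \le 6\rho$, and write $d(y)$ for the degree of $y$ in $L(N)[X]$. The average of these degrees is at least
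\[ \frac{\rho}{\ell-1} \ge \frac{\rho}{\ell} + \frac{\rho}{\ell^2} \ge \frac{\rho}{\ell} + \ell^s. \]

We count the sequences $(y, a_1, \dotsc, a_s)$ of distinct elements of $X$ that form an independent set of $N$, and in which every $a_i$ is adjacent to $y$. By Lemma~\ref{kung}, the elements $y, a_1, \dotsc, a_{i-1}$ span fewer than $\ell^s$ elements of $N$, so they leave at least $d(y) - \ell^s$ choices for $a_i$. By convexity, the number of sequences is therefore at least
\[ \sum_{y \in X} \bigl(\max(0,\, d(y) - \ell^s)\bigr)^s \ge m (\rho/\ell)^s. \]
There are at most $m^s$ possibilities for $(a_1, \dotsc, a_s)$, so one of them occurs with at least
\[ \frac{(\rho/\ell)^s}{m^{s-1}} \ge \frac{(\rho/\ell)^s}{(6\rho)^{s-1}} = \frac{6\rho}{(6\ell)^s} \ge \ell^{3s} \]
different elements $y$. These are common neighbours of the independent set $A = \{a_1, \dotsc, a_s\}$, and lie outside $\cl_N(A)$. By Lemma~\ref{biclique}, the minor $N$ has an $M(K_{s,s})$-restriction, a contradiction.
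\end{proof}

Our last result is Theorem~\ref{main} in a slightly stronger form.

\begin{theorem}\label{maintech}
Let $s \in \posi$. If $M \in \cU(\ell)$ has no $M(K_{s,s})$-minor, then $\elem(M) \le (6\ell^4)^s\, r(M)$.
\end{theorem}
\begin{proof}
Let $c = (6\ell^4)^s$. We use induction on $r(M)$, and may assume that $M$ is simple and nonempty. Some element $x$ has at most $6\rho(M)$ neighbours, and hence at most $c-1$ by Lemma~\ref{rhobound}. Now Lemma~\ref{contract}(\ref{cpoints}) gives
\[ |M| \le \elem(M \con x) + c \le c\,(r(M)-1) + c = c\, r(M). \qedhere \]
\end{proof}

Contracting all but one edge of a perfect matching of $K_{s,s}$ and simplifying gives $K_{s+1}$. So Theorem~\ref{maintech} with $s = t-1$ implies Theorem~\ref{main} for $t \ge 2$. The case $t = 1$ is vacuous, as $M(K_1)$ is the empty matroid. Theorem~\ref{twosided} follows from Theorem~\ref{main} and Lemma~\ref{crown}.

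\section*{References}

\newcounter{refs}

\begin{list}{[\arabic{refs}]}%
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{ge} W. Ge, The K\H{o}vari--S\'os--Tur\'an theorem for $\GF(q)$-representable matroids, arXiv:2607.15226 (2026).
\item\label{g11} J. Geelen, Small cocircuits in matroids, European J. Combin. 32 (2011), 795--801.
\item\label{ggw} J. Geelen, B. Gerards, G. Whittle, Disjoint cocircuits in matroids with large rank, J. Combin. Theory Ser. B 87 (2003), 270--279.
\item\label{gk} J. Geelen, K. Kabell, Projective geometries in dense matroids, J. Combin. Theory Ser. B 99 (2009), 1--8.
\item\label{gn10} J. Geelen, P. Nelson, The number of points in a matroid with no $n$-point line as a minor, J. Combin. Theory Ser. B 100 (2010), 625--630.
\item\label{gw} J. Geelen, G. Whittle, Cliques in dense $\GF(q)$-representable matroids, J. Combin. Theory Ser. B 87 (2003), 264--269.
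\item\label{kst} T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.
\item\label{kungll} J.P.S. Kung, The long-line graph of a combinatorial geometry. I. Excluding $M(K_4)$ and the $(q+2)$-point line as minors, Quart. J. Math. Oxford 39 (1988), 223--234.
\item\label{kung93} J.P.S. Kung, Extremal matroid theory, in: Graph Structure Theory (Seattle, WA, 1991), Contemp. Math. 147, Amer. Math. Soc., Providence, RI, 1993, 21--61.
\item\label{mader67} W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, Math. Ann. 174 (1967), 265--268.
\item\label{mader68} W. Mader, Homomorphies\"atze f\"ur Graphen, Math. Ann. 178 (1968), 154--168.
\item\label{nnr} P. Nelson, S. Norin, F. Rivera Omana, On the density of matroids omitting a complete-graphic minor, arXiv:2306.15061 (2023).
\item\label{oxley} J.G. Oxley, Matroid Theory, second edition, Oxford University Press, New York, 2011.
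\item\label{zas94} T. Zaslavsky, Frame matroids and biased graphs, European J. Combin. 15 (1994), 303--307.

\end{list}

\end{document}
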